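\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}
\setenumerate{label={\rm(\alph*)}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\PP}{\mathscr P}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\lebe}{\mathrm L}
\newcommand{\CC}{\mathrm C}
\newcommand{\ccinfty}{\mathrm C_{\mathrm c}^\infty}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
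\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\ima}{im}

\begin{document}

\title[De Giorgi--Nash theory under constant rank constraints]{The De Giorgi--Nash theorem for $\A$-free variational problems holds only for curl and div}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all constant rank operators $\A$ on $\R^n$, $n\geq3$, for which minimizers of
\[
\mathcal E(v)=\int_\Omega M(x)v\cdot v\dd x\quad\text{among fields with }\A v=0
\]
obey the De Giorgi--Nash estimate for all bounded, measurable and uniformly positive $M$. Up to trivial components and linear changes of variables, the only ones are $\curl$ and $\di$. For every other operator and every $\gamma>0$ there is a minimizer whose energy on balls of radius $r$ fails to be $O(r^\gamma)$ on any open set. For energies of $\B u$, with $\B$ of constant rank and order $k$, this gives a dichotomy: either $D^{k-1}u$ is always H\"older continuous in a suitable gauge, or it can fail to be integrable beyond the Sobolev exponent, on every open set and in every gauge.
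\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq3$ and let $\Omega\subset\R^n$ be open and bounded. This paper is about the functionals
\begin{equation}\label{eq:E}
\mathcal E(v,\Omega)=\int_\Omega M(x)v\cdot v\dd x\qquad\text{for }v\in\lebe^2(\Omega,V)\text{ with }\A v=0 .
\end{equation}
Such a field $v$ is a \emph{local minimizer} if $\mathcal E(v,\Omega)\leq\mathcal E(v+\varphi,\Omega)$ for all $\A$-free $\varphi\in\ccinfty(\Omega,V)$. The space $V$ is a finite dimensional real inner product space, and $\A$ is a homogeneous linear differential operator of positive order with constant real coefficients. The field $M$ is merely measurable. It takes values in the symmetric endomorphisms of $V$ and is \emph{$\Lambda$-elliptic}, that is, $\Lambda^{-1}\leq M\leq\Lambda$.

If $\A=\curl$, so that locally $v=\nabla u$ with $u$ scalar, the theorem of De Giorgi and Nash \cite{DG57,Nash} says that the energy of a minimizer on a ball of radius $r$ is $O(r^{n-2+2\alpha})$ for some $\alpha>0$. Our main result identifies all constraints for which this is true, and shows that for the others no positive power of $r$ survives.

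\begin{bigthm}\label{thm:A}
Let $n\geq3$ and let $\A$ satisfy the condition \eqref{eq:CR} below.
\begin{enumerate}
\item Suppose that $\A$ is of scalar type. For every $\Lambda\geq1$ there are $\alpha\in(0,1)$ and $c>0$ such that, if $M$ is $\Lambda$-elliptic, all local minimizers of \eqref{eq:E} in $B_1$ satisfy
\[
\int_{B_r(x)}|v|^2\leq c\,r^{n-2+2\alpha}\int_{B_1}|v|^2\qquad\text{for }x\in B_{1/8},\ 0<r\leq\tfrac18 .
\]
\item Suppose that $\A$ is not of scalar type. For every $\gamma>0$ there are $\Lambda\geq1$, a $\Lambda$-elliptic $M$ and a local minimizer $v$ of \eqref{eq:E} such that
\begin{equation}\label{eq:nowhere}
\sup_{B_r(x)\subset\omega}\ r^{-\gamma}\int_{B_r(x)}|v|^2=\infty\qquad\text{for every nonempty open }\omega\subset\Omega .
\end{equation}
\end{enumerate}
\end{bigthm}

Let us explain the terms. Write $E(\xi)=\ker\A(\xi)$ for the kernel of the symbol. The \emph{constant rank} condition \cite{Murat,FM} is
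\begin{equation}\tag{CR}\label{eq:CR}
\dim E(\xi)\ \text{ is independent of }\xi\in\R^n\setminus\{0\}.
\end{equation}
We set
\[
V_0=\bigcap_{\xi\neq0}E(\xi),\qquad V_1=\spann\bigcup_{\xi\neq0}E(\xi),\qquad V'=V_1\cap V_0^\perp .
\]
The equation $\A v=0$ says nothing about the component of $v$ in $V_0$, and it forces the component in $V_1^\perp$ to be smooth. Only the part in $V'$ is of interest. We say that $\A$ is of \emph{scalar type} if $V'=\{0\}$, or if there is a linear isomorphism $T\colon\R^n\to V'$ such that
\begin{equation}\label{eq:scalar}
E(\xi)\cap V'=\R\,T\xi\ \text{ for all }\xi\neq0,\qquad\text{or}\qquad E(\xi)\cap V'=(T\xi)^\perp\cap V'\ \text{ for all }\xi\neq0 .
\end{equation}
These two cases are $\curl$ and $\di$ acting on a single vector field.

As in \cite{LR,ILR}, there is a companion problem at the level of potentials,
\begin{equation}\label{eq:F}
\mathcal F(u,\Omega)=\int_\Omega M(x)\B u\cdot\B u\dd x\qquad\text{for }u\in\mathscr D'(\Omega,U)\text{ with }\B u\in\lebe^2(\Omega,V),
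\end{equation}
in which minimality is tested against $u+\phi$ with $\phi\in\ccinfty(\Omega,U)$. Here $\B$ is homogeneous of order $k\geq1$ and has constant rank. We say that \emph{the range of $\B$ is of scalar type} if the definition above is met by $E(\xi)=\ima\B(\xi)$.

\begin{bigthm}\label{thm:B}
Let $n\geq3$ and let $\B$ be a constant rank operator of order $k$.
\begin{enumerate}
\item Suppose that the range of $\B$ is of scalar type, that $M$ is $\Lambda$-elliptic and that $u$ is a local minimizer of \eqref{eq:F}. Then for each open $\omega\Subset\Omega$ there is $\tilde u\in\CC^{k-1,\alpha}(\omega,U)$ with $\B\tilde u=\B u$ in $\omega$, where $\alpha=\alpha(\B,\Lambda)>0$.
\item Otherwise, for every $p>\frac{2n}{n-2}$ there are an elliptic $M$ and a local minimizer $u$ of \eqref{eq:F} with the following property. If $\omega\subset\Omega$ is open and nonempty and $\B\tilde u=\B u$ in $\omega$, then $D^{k-1}\tilde u\notin\lebe^p(\omega)$.
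\end{enumerate}
\end{bigthm}

The exponent in (b) is optimal, since $\lebe^{2n/(n-2)}$ is what finiteness of the energy already gives in a suitable gauge.

Recent work has shown that \emph{partial} regularity does not distinguish between constant rank operators. It was proved for elliptic potentials by Conti and Gmeineder \cite{CG}, for all constant rank operators by Li and Rai\c{t}\u{a} \cite{LR}, and for linear growth by Irving, Li and Rai\c{t}\u{a} \cite{ILR}. These proofs compare the minimizer with solutions of constant coefficient systems. The classical way to show that the singular set is empty needs instead the estimate for measurable coefficients, which is applied to difference quotients. Theorem~\ref{thm:A} says exactly when this tool exists.

Part (a) is a direct consequence of the scalar theorem. For $\A=\di$ the reduction is familiar from Maxwell's equations \cite{KK,Alberti}, and for the dependence of $\alpha$ on $\Lambda$ see \cite{Guerra}. The new content is part (b). Counterexamples were known for individual operators: for gradients of vector fields \cite{DG68,Frehse}, for higher order gradients \cite{Mazya}, for linear elasticity \cite{NS} and for gradients of solenoidal fields \cite{HLS}. For gradients of vector fields, Sou\v cek \cite{Soucek} produced a dense set of discontinuities, and John, Mal\'y and Star\'a \cite{JMS} produced nowhere continuous solutions. These constructions start from explicit homogeneous solutions. To our knowledge, no result was available for general operators.

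Part (b) applies, for example, to closed $j$-forms with $2\leq j\leq n-2$, to divergence-free symmetric tensors and to the trace-free symmetric gradient. It also applies to operators on one scalar potential, such as
\[
\B u=(\Delta u,\partial_1^2u),\qquad \B u=(\partial_1^3u,\dots,\partial_n^3u),\qquad \B u=\nabla\Delta u+\varepsilon\,\partial_1^3u\,e_1\quad(\varepsilon>0).
\]
The last one shows that an arbitrarily small perturbation of the constraint $\curl v=0$ destroys the De Giorgi--Nash theorem.

A proof of Theorem~\ref{thm:A}(b) has to deal with three obstacles:
\begin{enumerate}[label={\rm(\roman*)}]
\item a general operator has no rotational symmetry, so there is no radial ansatz;
\item $V$ may be as small as $\R^2$, so a known example cannot be embedded in the problem;
\item the argument must break down for $\curl$ and $\di$, and for nothing else.
\end{enumerate}
We do not look for explicit solutions. Instead we build a medium of high contrast which carries a fixed fraction of the energy from scale $1$ to an arbitrarily small scale $\rho$. Let $\K$ be the space of $\A$-free fields in $\lebe^2(\R^n,V)$, and let $\Pi_M$ be the projection onto $\K$ which is orthogonal for the inner product $\int Mv\cdot w$. The following estimate is the core of the paper.

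\begin{bigthm}\label{thm:C}
Let $n\geq3$ and let $\A$ satisfy \eqref{eq:CR} and not be of scalar type. There are $R>0$, a nonzero linear function $t$ on $\R^n$, bounded fields $f_1,f_2$ vanishing outside $B_R\cap\{t>1\}$ and bounded fields $g_1,g_2$ vanishing outside $B_R\cap\{t<1\}$ with the following property. For every $\rho\in(0,\frac1{16})$ there is an elliptic field $M_\rho$ on $B_R$, equal to the identity outside $\{\rho\leq t\leq1\}$, such that
\begin{equation}\label{eq:transmission}
\sum_{i=1}^2\bigg|\int_{\R^n}(\Pi_Mf_i)(x)\cdot\rho^{-n/2}g_i(x/\rho)\dd x\bigg|\geq\frac12
\end{equation}
for every elliptic field $M$ on $\R^n$ that extends $M_\rho$.
\end{bigthm}

The ellipticity constant of $M_\rho$ depends on $\rho$. The point is that $f_i$, $g_i$ and the lower bound do not. Nesting copies of one such medium, we lose a fixed factor $c$ of energy each time the scale drops by the factor $\rho$. This gives \eqref{eq:nowhere} as soon as $\rho^\gamma<c$.

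\subsection*{Further technical remarks}
To prove Theorem~\ref{thm:C} we construct $v\in\K$ and $\sigma\in\K^\perp$ which carry a unit flux of energy, but for which $v\cdot\sigma$ is small in $\lebe^1$ between the two scales. They live on a thin sheet around a cone, and their amplitudes solve two transport equations of geometric optics type. The fields $v$ and $\sigma$ must grow at the same rate towards the vertex. If some derivative of $\xi\mapsto E(\xi)$ has rank at least two, any mismatch can be corrected on a short piece of the sheet. If not, we choose the cone so that there is no mismatch. This is possible unless $\xi\mapsto E(\xi)$ or $\xi\mapsto E(\xi)^\perp$ is a projective transformation, which is how $\curl$ and $\di$ appear.

The use of nearly lossless high contrast structures as levers and transmission lines comes from the theory of composites, see in particular \cite{MC,CES}. The passage from test fields to solutions uses the identity of Prager and Synge \cite{PS}.

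The coefficients in Theorem~\ref{thm:A}(b) are generic in the sense of Baire once $\Lambda$ is large (Proposition~\ref{prop:generic}); a genericity statement for gradients of vector fields appears already in \cite{Soucek}. We stress that our results concern measurable coefficients. They rule out De Giorgi's route to everywhere regularity, but we do not claim that every operator which is not of scalar type has a singular minimizer for a smooth autonomous integrand.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} fixes notation and records basic facts on the linear problem. Section~\ref{sec:cones} contains the geometric part of the classification. Theorem~\ref{thm:C} is proved in Section~\ref{sec:transmission}, and Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Balls $B_r$ with no specified center are centered at the origin. A field $M$ is \emph{elliptic} if it is $\Lambda$-elliptic for some $\Lambda$. We then write $\langle v,w\rangle_M=\int_{\R^n}Mv\cdot w$ and $\|v\|_M^2=\langle v,v\rangle_M$. The identity of $V$ is $I$. The letters $c$ and $C$ denote positive constants whose value may vary.

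A linear change of the variable $x$ preserves \eqref{eq:CR}, the property of being of scalar type, and the validity of Theorem~\ref{thm:C}. We will use linear coordinates
\[
x=(x',y)=(t,z,y)\in\R\times\R^{n-2}\times\R,
\]
with dual coordinates $\xi=(\xi_t,\xi_z,\xi_y)$.

\subsection{Differential operators}
Let $P(\xi)$ be the orthogonal projection onto $E(\xi)$. The characteristic polynomial of $\A(\xi)^*\A(\xi)$ has the form $\lambda^{\dim E}p_\xi(\lambda)$ with $p_\xi(0)\neq0$, and $P(\xi)=p_\xi(\A(\xi)^*\A(\xi))/p_\xi(0)$; compare \cite{Raita}. So $P$ is even, $0$-homogeneous and real analytic on $\R^n\setminus\{0\}$. Moreover there is a homogeneous polynomial $q$ of even degree $m\geq2$, positive away from $0$, such that
\[
\PP(\xi)=q(\xi)P(\xi),\qquad\QQ(\xi)=q(\xi)(I-P(\xi))
\]
are polynomials. We write $\PP$ and $\QQ$ also for the operators obtained by replacing $\xi$ with $\partial$.

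The $\lebe^2$-orthogonal projection $\Pi$ onto $\K$ is the Fourier multiplier with symbol $P$. If $\phi,\psi\in\ccinfty(\R^n,V)$, then $\PP\phi\in\K$ and $\QQ\psi\in\K^\perp$.

We write $P_j$ and $P_{jl}$ for the first and second partial derivatives of $P$, and $P_\eta=\sum_j\eta_jP_j$. Each $P_j$ is symmetric and maps $E$ into $E^\perp$ and $E^\perp$ into $E$. If $\hat a(\xi)$ is a smooth local section of $E$, then differentiating $P\hat a=\hat a$ gives
\begin{equation}\label{eq:dP}
P_j\hat a=(I-P)\partial_j\hat a,\qquad P_{jl}\hat a+P_j\partial_l\hat a+P_l\partial_j\hat a=(I-P)\partial_j\partial_l\hat a .
\end{equation}

\subsection{The linear problem}\label{sec:linear}
Suppose that $V'\neq\{0\}$ and fix $e\in V'\setminus\{0\}$. Let $M$ be elliptic on $\R^n$ and equal to $I$ outside a bounded set. Then $v_M=e-\Pi_M((I-M^{-1})e)$ is the unique field with
\begin{equation}\label{eq:vM}
v_M\in e+\K,\qquad\sigma_M:=Mv_M\in e+\K^\perp .
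\end{equation}
If $\varphi\in\K$ has compact support, then $\int\varphi=\hat\varphi(0)$ lies in $V_0$ and so is orthogonal to $e$. Hence
\begin{equation}\label{eq:EL}
\int Mv_M\cdot\varphi=0\qquad\text{for all compactly supported }\varphi\in\K,
\end{equation}
and $v_M$ is a local minimizer on every bounded open set. The map $M\mapsto v_M$ commutes with translations and dilations.

On an open set where $M=I$ we have $q(\partial)v_M=\QQ v_M+\PP\sigma_M=0$. Since $q(\partial)$ is elliptic, $v_M$ is real analytic there and satisfies interior estimates for all derivatives.

Let $\tilde v\in e+\K$ and $\tilde\sigma\in e+\K^\perp$. Expanding $\tilde\sigma-M\tilde v=(\tilde\sigma-\sigma_M)-M(\tilde v-v_M)$, we get the Prager--Synge identity
\begin{equation}\label{eq:PS}
\|\tilde v-v_M\|_M^2+\|\tilde\sigma-\sigma_M\|^2_{M^{-1}}=\|\tilde\sigma-M\tilde v\|^2_{M^{-1}} .
\end{equation}
It will be applied to the fields provided by the next lemma.

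\begin{lemma}\label{lem:cutoff}
Suppose that $M=I$ and $|v_M|\leq2$ on $B_{4R}$. Then there are $\tilde v\in e+\K$ and $\tilde\sigma\in e+\K^\perp$ which vanish on $B_R$, agree with $v_M$ and $\sigma_M$ outside $B_{2R}$, and are bounded on $B_{2R}$ by a constant depending only on $\A$ and $R$.
\end{lemma}

\begin{proof}
We use the Ehrenpreis--Malgrange--Palamodov theorem \cite[Theorem 7.6.13]{Hormander}. It states that a smooth field $w$ on a convex open set is of the form $\PP\phi$ with $\phi$ smooth if and only if $r(\partial)w=0$ for every row $r$ of polynomials with $r(\xi)\PP(\xi)\equiv0$. In particular the range of $\PP$ in $\CC^\infty(B_{4R})$ is closed.

The homogeneous components of such a row $r$ vanish on $E(\xi)$. So $r(\partial)$ annihilates $\K$, and it annihilates the constant $e\in V_1$. Thus $v_M=\PP\phi$ on $B_{4R}$. By the open mapping theorem and the interior estimates for $v_M$, we can choose $\phi$ with $\|\phi\|_{\CC^m(B_{2R})}\leq C(\A,R)$. Since $e\in V_0^\perp=\spann\bigcup_\xi E(\xi)^\perp$, we have in the same way $\sigma_M=\QQ\psi$ on $B_{4R}$, with the same bound. Take $\eta\in\ccinfty(B_{2R})$ equal to $1$ on $B_R$, and put $\tilde v=v_M-\PP(\eta\phi)$ and $\tilde\sigma=\sigma_M-\QQ(\eta\psi)$.
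\end{proof}

The last lemma of this section turns smallness of $v\cdot\sigma$ into smallness of energy.

\begin{lemma}\label{lem:vectors}
For $\varepsilon\in(0,1)$ there is a Borel map assigning to $v,\sigma\in V$ a symmetric $M$ with $\varepsilon\leq M\leq\varepsilon^{-1}$ and
\[
Mv\cdot v+M^{-1}\sigma\cdot\sigma\leq2|v\cdot\sigma|+\varepsilon(|v|^2+|\sigma|^2).
\]
\end{lemma}

\begin{proof}
If $v=0$, take $M=\varepsilon^{-1}I$. Otherwise let $\lambda$ be the point of $[\varepsilon,\varepsilon^{-1}]$ closest to $|v\cdot\sigma|/|v|^2$, and let $M$ be $\lambda$ on $\R v$ and $\varepsilon^{-1}$ on $v^\perp$. With $s=|v\cdot\sigma|/|v|$, the left-hand side equals $\lambda|v|^2+s^2/\lambda+\varepsilon(|\sigma|^2-s^2)$. It remains to note that $\lambda\leq\varepsilon+s/|v|$ and $s^2/\lambda\leq\varepsilon s^2+s|v|$.
\end{proof}

\section{Focusing cones}\label{sec:cones}

\subsection{Transport equations}
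Consider a phase $S(x)=y-\Psi(x')$ and smooth amplitudes $a(x')\in E(\nabla S)$ and $b(x')\in E(\nabla S)^\perp$. With $P_j$ and $P_{jl}$ evaluated at $\nabla S$, and with summation over repeated indices, we define
\begin{equation}\label{eq:T}
\begin{gathered}
X_j=b\cdot P_ja,\\
T_1=b\cdot P_j\partial_ja+\tfrac12S_{jl}\,b\cdot P_{jl}a,\qquad
T_2=a\cdot P_j\partial_jb+\tfrac12S_{jl}\,b\cdot P_{jl}a .
\end{gathered}
\end{equation}
Here $S_{jl}=\partial_j\partial_lS$. The field $X$ will be the flux of energy along the sheet $\{S=0\}$. The product rule gives $T_1+T_2=\di X$. It also gives, for scalar functions $\alpha(x')$ and $\beta(x')$,
\begin{equation}\label{eq:rescale}
T_1[\alpha a,\beta b]=\alpha\beta\,T_1[a,b]+\beta X\cdot\nabla\alpha,\qquad
T_2[\alpha a,\beta b]=\alpha\beta\,T_2[a,b]+\alpha X\cdot\nabla\beta .
\end{equation}

\begin{definition}\label{def:cone}
A \emph{focusing cone} consists of linear coordinates $(t,z,y)$, a ball $Z\subset\R^{n-2}$ centered at $0$, and smooth maps $Y\colon Z\to\R$ and $a_0,b_0\colon Z\to V$ with the following properties. For $z\in Z$ and $\xi(z)=(z\cdot\nabla Y-Y,-\nabla Y,1)$,
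\[
a_0(z)\in E(\xi(z)),\qquad b_0(z)\in E(\xi(z))^\perp,\qquad\big(b_0\cdot P_j(\xi(z))a_0\big)_{j=1}^n=(1,z,Y(z)).
\]
\end{definition}

Given a focusing cone, we work on $\{t>0,\ z/t\in Z\}$ with the phase $S=y-tY(z/t)$, for which $\nabla S=\xi(z/t)$. For a map $w$ on $Z$ we write $w^\sharp(t,z)=t^{1-n/2}w(z/t)$. The amplitudes $a_0^\sharp,b_0^\sharp$ have flux $X=t^{2-n}(1,z/t,Y(z/t))$, which is divergence free. By homogeneity there is therefore a smooth function $\tau$ on $Z$ with
\begin{equation}\label{eq:tau}
T_1[a_0^\sharp,b_0^\sharp]=-T_2[a_0^\sharp,b_0^\sharp]=t^{1-n}\tau(z/t).
\end{equation}
We call the cone \emph{balanced} if $\tau\equiv0$. We call it \emph{adjustable} if the derivative $P_t=\partial P/\partial\xi_t$ at $\xi(0)$, restricted to $E(\xi(0))$, has rank at least two.

\begin{proposition}\label{prop:cone}
If $\A$ is not of scalar type, then there is a focusing cone which is balanced or adjustable.
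\end{proposition}

\subsection{Curved level sets}
In most cases the cone will be dual to a level set in frequency space. Let $\kappa$ be real analytic, even and $0$-homogeneous on $\R^n\setminus\{0\}$, and let $\Gamma$ be a nonempty level set of $\kappa$ on which $\nabla\kappa$ has no zero. We call $\xi_0\in\Gamma$ \emph{curved} if the restriction of $D^2\kappa(\xi_0)$ to the tangent space of $\Gamma$ has rank $n-2$.

Since $\xi_0\cdot\nabla\kappa(\xi_0)=0$, there are linear coordinates with $\nabla\kappa(\xi_0)=(1,0,0)$ and $\xi_0=(0,0,1)$. We call these \emph{adapted}. Any linear function $t$ with $t(\nabla\kappa(\xi_0))=1$ is part of such a system. In adapted coordinates, $\Gamma\cap\{\xi_y=1\}$ is near $\xi_0$ a graph $\xi_t=G(\xi_z)$ with $G(0)=0$ and $\nabla G(0)=0$. A point of the graph is curved exactly when $D^2G$ is invertible there.

\begin{lemma}\label{lem:curved}
The curved points are dense in $\Gamma$.
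\end{lemma}

\begin{proof}
Otherwise $D^2G$ has constant rank less than $n-2$ on some open set. We first recall why $\Gamma$ is then ruled, as in \cite{CL}. Locally the image of $\nabla G$ is a manifold and the fibers of $\nabla G$ are manifolds of positive dimension. As $D^2G$ is symmetric, the tangent space of the fiber over $p$ is at each of its points the orthogonal complement of the tangent space of the image at $p$. So the fibers are open pieces of affine subspaces. Hence $\Gamma\cap\{\xi_y=1\}$ contains a segment along which the tangent hyperplane of $\Gamma$ is constant.

Let $L$ be the $2$-plane spanned by this segment. On an open subset of $L\setminus\{0\}$, the function $\kappa$ takes the value defining $\Gamma$ and $\nabla\kappa$ is a multiple of a fixed vector $x_0\neq0$. By analyticity both facts hold on all of $L\setminus\{0\}$. But $x_0\cdot\nabla\kappa$ is odd, so it vanishes somewhere on the unit circle of $L$. This is a zero of $\nabla\kappa$ on $\Gamma$, a contradiction.
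\end{proof}

\begin{lemma}\label{lem:dual}
Let $\xi_0\in\Gamma$ be curved. Let $\hat a$ and $\hat b$ be smooth sections of $E$ and $E^\perp$ over a neighborhood of $\xi_0$ in $\Gamma$, such that $(\hat b\cdot P_j\hat a)_j$ is a nonzero multiple of $\nabla\kappa$. Then in any adapted coordinates there is a focusing cone with $\xi(0)=\xi_0$. If $\hat b$ is constant, the cone is balanced.
\end{lemma}

\begin{proof}
Define $Y$ near $0$ by the Legendre transformation
\[
z=-\nabla G(\zeta),\qquad Y(z)=-G(\zeta)-z\cdot\zeta .
\]
Then $\nabla Y(z)=-\zeta$, so $\xi(z)=(G(\zeta),\zeta,1)\in\Gamma$. The vector $(1,z,Y(z))$ is orthogonal to $\xi(z)$ and to the tangent space of the graph, so it is normal to $\Gamma$ at $\xi(z)$. We obtain a focusing cone by taking $b_0(z)=\hat b(\xi(z))$ and letting $a_0(z)$ be the appropriate multiple of $\hat a(\xi(z))$.

Suppose that $\hat b$ is constant. In $T_1-T_2$ the terms containing $S_{jl}$ cancel, and so do the terms in which the factor $t^{1-n/2}$ is differentiated. At $t=1$ we are left with
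\[
2\tau=(P_j\hat b)\cdot\partial_j\big(a_0(z/t)\big).
\]
The gradient $\eta$ of any component of $a_0(z/t)$ is orthogonal to $(1,z,Y(z))$, hence tangent to $\Gamma$. Since $P\hat b=0$ on $\Gamma$, we have $P_\eta\hat b=0$. Thus $\tau=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cone}}
The projections $P(\xi)$ preserve $V'$ and are constant on its orthogonal complement. We may therefore assume that $V=V'\neq\{0\}$, that is,
\begin{equation}\label{eq:reduced}
\textstyle\bigcap_\xi E(\xi)=\{0\}=\bigcap_\xi E(\xi)^\perp .
\end{equation}
Then $P$ is not constant. Fix $w\in V$ such that $\kappa=w\cdot Pw$ is not constant. By analyticity $\kappa$ is not constant on any open set. So by Sard's theorem every nonempty open set meets a level set on which $\nabla\kappa\neq0$. By Lemma~\ref{lem:curved} it contains a curved point of that level set. The sections
\begin{equation}\label{eq:sections}
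\hat a=Pw,\qquad\hat b=(I-P)w
\end{equation}
satisfy $2\hat b\cdot P_j\hat a=\partial_j\kappa$, so Lemma~\ref{lem:dual} applies to them. We distinguish cases according to the linear spaces
\[
D(\xi)=\{P_\eta(\xi)|_{E(\xi)}:\eta\in\R^n\}\subset\operatorname{Lin}(E(\xi),E(\xi)^\perp),\qquad d=\max_\xi\dim D(\xi)\geq1 .
\]

\emph{Case 1: some $D(\xi)$ contains a map of rank at least two.} This holds on an open set of $\xi$, so it holds at a curved point $\xi_0$. The corresponding $\eta$ form an open cone, so we may choose one with $\eta\cdot\nabla\kappa(\xi_0)=1$. In adapted coordinates with $t=\eta\cdot x$, Lemma~\ref{lem:dual} gives an adjustable cone.

\emph{Case 2: $d=1$.} Where $\nabla\kappa\neq0$, the space $\{\eta:P_\eta=0\}$ is a hyperplane contained in $(\nabla\kappa)^\perp$, so the two are equal. Hence $P$ is locally constant on the level set $\Gamma$ through a curved point. The section $\hat b$ in \eqref{eq:sections} is then locally constant on $\Gamma$, and Lemma~\ref{lem:dual} gives a balanced cone.

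\emph{Case 3: $d\geq2$ and all maps in all $D(\xi)$ have rank at most one.} In a linear space of such maps of dimension at least two, the nonzero elements have either a common kernel or a common range, and not both. Both conditions are closed. So on a small ball where $\dim D=d$, one of them holds throughout.

Replacing $P$ by $I-P$ exchanges the two conditions. It also exchanges the two cases in \eqref{eq:scalar}, and it preserves the existence of a balanced cone: replace $(a_0,b_0)$ by $(b_0,-a_0)$. We may thus assume that there is a common kernel, which is a hyperplane $E_0(\xi)\subset E(\xi)$ depending smoothly on $\xi$.

We claim that $E_0=\{0\}$. Let $\hat a$ be a local unit section of $E\cap E_0^\perp$ and let $s$ be a section of $E_0$. By \eqref{eq:dP} we have $\partial_js\in E$, so $\partial_js=\lambda_j\hat a+s_j$ with sections $s_j$ of $E_0$. Then
\[
\lambda_jP_l\hat a=(I-P)\partial_l\partial_js=\lambda_lP_j\hat a .
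\]
The vectors $P_l\hat a$ span a space of dimension $d\geq2$, so all $\lambda_j$ vanish. Hence $E_0$ is locally constant. By analyticity it lies in every $E(\xi)$, and the claim follows from \eqref{eq:reduced}.

So $\dim E=1$. As $\R^n\setminus\{0\}$ is simply connected, $E$ has a global unit section $\hat a$. It is analytic, positively $0$-homogeneous, and either even or odd.

\emph{Case 3a: $\hat a$ is even.} Since $\hat a$ is not constant, $b\cdot\hat a$ changes sign for all $b$ in some open subset of $V$. The map $(\xi,b)\mapsto b\cdot\hat a(\xi)$ is a submersion, so $0$ is a regular value of $b\cdot\hat a$ for almost every $b$. Choose $b$ with both properties and let $\Gamma=\{b\cdot\hat a=0\}$. On $\Gamma$ we have $b\in E^\perp$ and $b\cdot P_j\hat a=\partial_j(b\cdot\hat a)$. Lemmas~\ref{lem:curved} and~\ref{lem:dual}, applied with $b\cdot\hat a$ in place of $\kappa$ and with $\hat b=b$, give a balanced cone.

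\emph{Case 3b: $\hat a$ is odd.} For almost every linear $L\colon V\to\R^{n-1}$, zero is a regular value of $L\hat a\colon S^{n-1}\to\R^{n-1}$. By the Borsuk--Ulam theorem this odd map has a zero. Hence $D\hat a$ has rank $n-1$ on some small convex open cone $O$. There its kernel is $\R\xi$, and $\hat a,\partial_1\hat a,\dots,\partial_n\hat a$ span a space of dimension $n$.

We claim that there are $\xi_0\in O$ and $\zeta\in\R^n$ with
\begin{equation}\label{eq:nonprojective}
\partial_\zeta^2\hat a(\xi_0)\notin\spann\{\hat a(\xi_0),\partial_\zeta\hat a(\xi_0)\}.
\end{equation}
Suppose not. Then by polarization the $n$-dimensional span above is a fixed subspace $V''$. The map $[\xi]\mapsto[\hat a(\xi)]$ is a local diffeomorphism into the projective space of $V''$, and it sends segments into lines. A continuous injective map on a connected open subset of $\R\mathrm P^{n-1}$, $n-1\geq2$, which preserves collinearity is the restriction of a projective transformation; this is the local form of the fundamental theorem of projective geometry \cite{Shiffman}. So there is an isomorphism $T\colon\R^n\to V''$ with $P(\xi)T\xi=T\xi$ on an open set, hence everywhere. By \eqref{eq:reduced} we get $V''=V$, so $\A$ is of scalar type. This proves the claim.

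In \eqref{eq:nonprojective} necessarily $\zeta\notin\R\xi_0$. Since $D\hat a(\xi_0)$ has rank at least two, we can choose $b\in V$ orthogonal to $\hat a(\xi_0)$ and $\partial_\zeta\hat a(\xi_0)$ such that
\[
b\cdot\partial_\zeta^2\hat a(\xi_0)\neq0,\qquad x_0:=\nabla(b\cdot\hat a)(\xi_0)\neq0 .
\]
Both $\xi_0$ and $\zeta$ annihilate $x_0$. Choose coordinates with $x_0=(1,0,0)$, $y=\xi_0\cdot x$ and $z_1=\zeta\cdot x$. The $n$ vectors $\hat a,\partial_{\xi_t}\hat a,\partial_{\xi_{z_i}}\hat a$ are independent near $\xi_0$. So there is an analytic $V$-valued map $\beta(\xi,z)$ near $(\xi_0,0)$ with $\beta(\xi_0,0)=b$ and
\[
\beta\cdot\hat a=0,\qquad\beta\cdot\partial_{\xi_t}\hat a=1,\qquad\beta\cdot\partial_{\xi_{z_i}}\hat a=z_i .
\]
Let $Y$ be any smooth function with $Y(0)=0$ and $\nabla Y(0)=0$. Put $a_0(z)=\hat a(\xi(z))$ and $b_0(z)=\beta(\xi(z),z)$. Euler's identity $\xi_j\partial_j\hat a=0$ and the relation $\xi(z)\cdot(1,z,Y)=0$ give $b_0\cdot\partial_{\xi_y}\hat a=Y$. By \eqref{eq:dP}, we have a focusing cone over a small ball $Z$. The second identity in \eqref{eq:dP} shows that, at $t=1$,
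\[
\tau=1-\frac n2+\frac12S_{jl}\,\beta(\xi(z),z)\cdot\partial_j\partial_l\hat a(\xi(z)).
\]
At $t=1$ the nonzero second derivatives of $S$ are $S_{zz}=-D^2Y$, $S_{tz}=D^2Y\,z$ and $S_{tt}=-z\cdot D^2Y\,z$. So $\tau=0$ is an analytic quasilinear equation of second order for $Y$. At $z=0$, $Y=0$, $\nabla Y=0$ the coefficient of $\partial_{z_1}^2Y$ is $-\frac12b\cdot\partial_\zeta^2\hat a(\xi_0)\neq0$. The Cauchy--Kovalevskaya theorem, with data $Y=\partial_{z_1}Y=0$ on $\{z_1=0\}$, gives a solution near $0$. This is a balanced cone, and the proof is complete.\qed

\section{A transmission estimate}\label{sec:transmission}

\subsection{Fields on thin sheets}
Fix $\Theta\in\ccinfty(-1,1)$ such that $\theta=\Theta^{(m-1)}$ satisfies $\int(\theta')^2=1$. Let $S=y-\Psi(x')$, $a$ and $b$ be as in \eqref{eq:T}, and let $H(x')>0$ be a smooth function, the thickness of the sheet. We define
\begin{equation}\label{eq:sheet}
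\phi=H^{m-1}\Theta\Big(\frac SH\Big)\frac a{q(\nabla S)},\qquad
\psi=H^{m-1}\Theta'\Big(\frac SH\Big)\frac b{q(\nabla S)},\qquad v=\PP\phi,\qquad\sigma=\QQ\psi .
\end{equation}

\begin{lemma}\label{lem:sheet}
Let the data be smooth near a compact set $Q\subset\R^{n-1}$. Suppose that $\|H\|_{\CC^m(Q)}\leq\delta\leq1$ and $|\nabla H|^2\leq\delta H$ on $Q$. Then for $x'\in Q$,
\[
\int_\R|v\cdot\sigma|\dd y\leq c_0(|T_1|+|T_2|)+C\delta,\qquad\bigg|\int_\R v\cdot\sigma\dd y+\di X\bigg|\leq C\delta .
\]
Here $c_0$ depends only on $\Theta$, and $C$ depends only on $\A$, $\Theta$ and the $\CC^{m+1}(Q)$ norms of $\Psi,a,b$.
\end{lemma}

\begin{proof}
In the variables $(x',s)$ with $s=S(x)$, we have $\partial_j=\partial_j'+S_j\partial_s$. Here $\partial'_j$ differentiates in $x'$ at fixed $s$, and $\partial'_y=0$. Therefore
\begin{equation}\label{eq:expansion}
\PP=\PP(\nabla S)\partial_s^m+\Big(\PP_j(\nabla S)\partial_j'+\tfrac12S_{jl}\PP_{jl}(\nabla S)\Big)\partial_s^{m-1}+\sum_{i=2}^mL_i\,\partial_s^{m-i},
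\end{equation}
where $\PP_j,\PP_{jl}$ are derivatives of the symbol and $L_i$ is a differential operator in $x'$ of order at most $i$.

The term $L_i\partial_s^{m-i}\phi$ is a sum of bounded functions multiplied by expressions
\[
H^{i-1-p}\,\partial^{\beta_1}H\cdots\partial^{\beta_p}H,\qquad 0\leq p\leq i,\quad|\beta_l|\geq1,\quad\textstyle\sum_l|\beta_l|\leq i .
\]
For $i\geq2$ all of these are $O(\delta)$. This is clear if $p\leq i-1$, and if $p=i$ the expression is at most $|\nabla H|^i/H$. With $\theta$ and its derivatives evaluated at $s/H$, we get
\[
v=H^{-1}\theta'a+w+O(\delta),\qquad\sigma=H^{-1}\theta''b+\tilde w+O(\delta).
\]
Here $w$ comes from the middle term of \eqref{eq:expansion}, and $\tilde w$ from the corresponding term for $\QQ$. Both are bounded by $C(1+|\nabla H|/H)\leq C(\delta/H)^{1/2}$.

Since $Pb=0$ and $Pa=a$, we have $\PP_jb=qP_jb$ and
\[
b\cdot\PP_{jl}a=q\,b\cdot P_{jl}a+q_jX_l+q_lX_j .
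\]
In $b\cdot w$, the last two terms cancel the contribution of $\partial_j'(1/q(\nabla S))$. The same computation applies to $\QQ$, with $-P_j$ and $-P_{jl}$ in place of $P_j$ and $P_{jl}$. Hence
\[
b\cdot w=\theta\,T_1-\frac s{H^2}\,\theta'\,X\cdot\nabla H,\qquad a\cdot\tilde w=-\theta'\,T_2+\frac s{H^2}\,\theta''\,X\cdot\nabla H .
\]
The terms with $\nabla H$ cancel in $\theta''b\cdot w+\theta'a\cdot\tilde w$. As $a\cdot b=0$, we conclude that
\[
v\cdot\sigma=H^{-1}\big(\theta\theta''\,T_1-(\theta')^2\,T_2+O(\delta)\big)\qquad\text{for }|s|<H,
\]
while $v=\sigma=0$ for $|s|\geq H$. Now integrate in $s$, using $\int\theta\theta''=-1$ and $T_1+T_2=\di X$.
\end{proof}

\subsection{Amplitudes on a focusing cone}
From now on we fix a cone as in Proposition~\ref{prop:cone}. By Definition~\ref{def:cone}, $b_0\cdot P_ta_0=1$. If the cone is adjustable, we can shrink $Z$ and find smooth $a_1(z)\in E(\xi(z))$ and $b_1(z)\in E(\xi(z))^\perp$ with
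\begin{equation}\label{eq:biorth}
b_i\cdot P_t(\xi(z))a_j=\delta_{ij}\qquad\text{for }i,j\in\{0,1\}.
\end{equation}
Fix $\chi\in\ccinfty(Z)$ with $\int\chi^2=1$. With $\chi$ and $\tau$ evaluated at $z/t$, set for $r>0$
\[
a^r=\chi\,(t/r)^{-\tau}a_0^\sharp,\qquad b^r=\chi\,(t/r)^{\tau}b_0^\sharp .
\]
By \eqref{eq:rescale} and \eqref{eq:tau}, these amplitudes satisfy
\begin{equation}\label{eq:exact}
T_1=T_2=0,\qquad X=\chi^2t^{2-n}(1,z/t,Y(z/t)).
\end{equation}
We need $r=1$ at the outer end of the sheet and $r=\rho$ at the inner end. The next lemma joins the two.

\begin{lemma}\label{lem:join}
For $\rho\in(0,\frac1{16})$ and $\ell\in(0,\frac18)$ there are smooth amplitudes $a,b$, vanishing where $z/t\notin\operatorname{spt}\chi$, such that
\[
(a,b)=(a^1,b^1)\ \text{ for }t\geq\tfrac14,\qquad(a,b)=(a^\rho,b^\rho)\ \text{ for }t\leq\tfrac14-\ell,
\]
and $\int(|T_1|+|T_2|)\dd x'\leq C_\rho\ell$, with $C_\rho$ independent of $\ell$.
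\end{lemma}

\begin{proof}
We have $a^\rho=\lambda a^1$ and $b^\rho=\lambda^{-1}b^1$, where $\lambda=\rho^\tau$. For a balanced cone there is nothing to do, so suppose that \eqref{eq:biorth} holds. For $\lambda>0$ we move a pair $(\alpha,\beta)\in\R^2\times\R^2$, starting from $\alpha=\beta=(1,0)$, along four straight segments in turn:
\[
\alpha\to(1,1),\qquad\beta\to(\lambda^{-1},1-\lambda^{-1}),\qquad\alpha\to(\lambda,0),\qquad\beta\to(\lambda^{-1},0).
\]
In each step one vector is at rest and the other moves orthogonally to it. We parametrize the path by $s\in\R$ so that it is smooth in $(s,\lambda)$ and constant for $s\leq0$ and for $s\geq1$. Then
\begin{equation}\label{eq:horizontal}
\beta\cdot\partial_s\alpha=\alpha\cdot\partial_s\beta=0 .
\end{equation}
Evaluate $\alpha=(\alpha_0,\alpha_1)$ and $\beta=(\beta_0,\beta_1)$ at $s=(\frac14-t)/\ell$ and $\lambda=\rho^{\tau(z/t)}$, and put
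\[
a=\chi\,t^{-\tau}(\alpha_0a_0^\sharp+\alpha_1a_1^\sharp),\qquad b=\chi\,t^{\tau}(\beta_0b_0^\sharp+\beta_1b_1^\sharp).
\]
The only terms in $T_1$ and $T_2$ which are not bounded uniformly in $\ell$ come from differentiating $s$. By \eqref{eq:biorth} they are multiples of $\beta\cdot\partial_s\alpha$ and $\alpha\cdot\partial_s\beta$, so they vanish by \eqref{eq:horizontal}. By \eqref{eq:exact}, $T_1$ and $T_2$ are supported in $\{\frac14-\ell\leq t\leq\frac14\}$. The estimate follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
\emph{Step 1: the test fields.} Let $0<h<\delta<\frac14$. The parameter $\delta$ will be chosen independently of $\rho$. Take a smooth $\mu\colon(0,\infty)\to[0,1]$ which is $0$ on $(0,\frac12]$ and $1$ on $[\frac34,\infty)$, and define the thickness by
\[
H=t\Big(h+(\delta-h)\big(\mu(t)^2+\mu(\rho/t)^2\big)\Big).
\]
Thus $H=\delta t$ for $t\geq\frac34$ and for $t\leq\frac43\rho$, and $H=ht$ for $2\rho\leq t\leq\frac12$. Let $\phi,\psi$ be given by \eqref{eq:sheet} with the amplitudes from Lemma~\ref{lem:join}. Let $\eta$ be a smooth function which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and put
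\[
\eta_\rho(t)=\eta\Big(\frac{t-1}\delta\Big)\eta\Big(\frac{\rho-t}{\delta\rho}\Big),\qquad v=\PP(\eta_\rho\phi)\in\K,\qquad\sigma=\QQ(\eta_\rho\psi)\in\K^\perp .
\]
These fields are smooth and supported in a ball $B_R$ independent of all parameters. We write $v=v^++v^0+v^-$ and $\sigma=\sigma^++\sigma^0+\sigma^-$ for their restrictions to $\{t>1\}$, $\{\rho\leq t\leq1\}$ and $\{t<\rho\}$.

The fields $v^+$ and $\sigma^+$ do not depend on $\rho$, $\ell$ or $h$. On $\{t>1\}$ the potentials are $\delta^{m-1}$ times fixed smooth functions of $x'$, $S/\delta$ and $(t-1)/\delta$. So $v^+$ and $\sigma^+$ are $O(\delta^{-1})$ on a set of measure $O(\delta^2)$ and vanish elsewhere. This gives
\begin{equation}\label{eq:ends}
\|v^+\|_{\lebe^2}+\|\sigma^+\|_{\lebe^2}\leq C .
\end{equation}
Here and below $C$ is independent of $\rho,\ell,h$ and $\delta$.

On $\{t\leq2\rho\}$ the potentials are $\rho^{m-n/2}$ times functions of $x/\rho$ which do not depend on $\rho$ or $\ell$. On $\{t<\rho\}$ these functions do not depend on $h$ either. We may therefore define bounded fields $f_i,g_i$, depending only on $\delta$, by
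\begin{equation}\label{eq:fg}
f_1=\sigma^+,\qquad f_2=v^+,\qquad\rho^{-n/2}g_1(x/\rho)=v^-(x),\qquad\rho^{-n/2}g_2(x/\rho)=\sigma^-(x).
\end{equation}

\emph{Step 2: the flux.} Let $\nu(t)$ be smooth, equal to $0$ for $t\leq\frac34$ and to $1$ for $t\geq\frac78$. The fields $\PP(\nu\eta_\rho\phi)$ and $\QQ(\nu\eta_\rho\psi)$ are orthogonal in $\lebe^2$. On $\{t>1\}$ they equal $v$ and $\sigma$. On $\{t\leq1\}$ they have the form \eqref{eq:sheet} with amplitudes $\nu a^1$ and $\nu b^1$. By Lemma~\ref{lem:sheet} and \eqref{eq:exact},
\begin{equation}\label{eq:flux}
\int v^+\cdot\sigma^+=\int_{\{3/4<t<1\}}\di(\nu^2X)\dd x'+O(\delta)=\int\chi^2\dd z+O(\delta)=1+O(\delta).
\end{equation}

\emph{Step 3: the coefficients.} On $\{\frac12\leq t\leq1\}$ we have $\|H\|_{\CC^m}\leq C\delta$ and $|\nabla H|^2\leq C\delta H$, uniformly in $h$. Also $T_1=T_2=0$ there. So for small $\delta$, Lemma~\ref{lem:sheet} bounds the integral of $|v\cdot\sigma|$ over this region by $C\delta$. After rescaling by $\rho$, which preserves this integral, the same holds on $\{\rho\leq t\leq2\rho\}$.

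On $\{2\rho\leq t\leq\frac12\}$ we have $H=ht$. By Lemmas~\ref{lem:sheet} and~\ref{lem:join}, for small $h$ the integral over this region is at most $c_0C_\rho\ell+C_{\rho,\ell}h$. Choosing first $\ell$ and then $h$ small in terms of $\rho$ and $\delta$, we obtain $\int|v^0\cdot\sigma^0|\leq C\delta$.

Now apply Lemma~\ref{lem:vectors} at each point of $B_R\cap\{\rho\leq t\leq1\}$, with $\varepsilon$ so small that $\varepsilon\int(|v^0|^2+|\sigma^0|^2)\leq\delta$. This defines $M_\rho$ there, and we put $M_\rho=I$ on the rest of $B_R$. For any elliptic extension $M$ of $M_\rho$,
\begin{equation}\label{eq:middle}
\|v^0\|_M^2+\|M^{-1}\sigma^0\|_M^2\leq C\delta .
\end{equation}

\emph{Step 4: conclusion.} We have $\Pi_Mv=v$ and $\Pi_M(M^{-1}\sigma)=0$, and $M=I$ wherever $v^\pm$ or $\sigma^\pm$ is nonzero. Since $\Pi_M$ is self-adjoint for $\langle\cdot,\cdot\rangle_M$,
\begin{align*}
\int v^+\cdot\sigma^+&=\langle\Pi_M\sigma^+,v\rangle_M=\langle\Pi_M\sigma^+,v^+\rangle_M+\langle\Pi_M\sigma^+,v^0\rangle_M+\langle\Pi_M\sigma^+,v^-\rangle_M,\\
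0&=\langle\Pi_Mv^+,M^{-1}\sigma\rangle_M=\langle\Pi_Mv^+,\sigma^+\rangle_M+\langle\Pi_Mv^+,M^{-1}\sigma^0\rangle_M+\langle\Pi_Mv^+,\sigma^-\rangle_M .
\end{align*}
The first terms on the right are equal. The second terms are $O(\sqrt\delta)$ by \eqref{eq:ends} and \eqref{eq:middle}. Subtracting and using \eqref{eq:flux}, we find
\[
\int(\Pi_M\sigma^+)\cdot v^--\int(\Pi_Mv^+)\cdot\sigma^-\geq1-C\sqrt\delta .
\]
Fix $\delta$ with $C\sqrt\delta\leq\frac12$. In view of \eqref{eq:fg}, this is \eqref{eq:transmission}.\qed

\section{Iteration and proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\subsection{Passing to a smaller scale}
In this subsection $\A$ is not of scalar type, and $e$ and $v_M$ are as in Section~\ref{sec:linear}. We say that a ball $B=B_r(x_0)$ is \emph{good} for $M$ if $v_M(x_0)\neq0$ and
\[
M=I\quad\text{and}\quad|v_M-v_M(x_0)|\leq\tfrac12|v_M(x_0)|\qquad\text{on }B .
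\]
Its \emph{weight} is $r^n|v_M(x_0)|^2$, which is comparable to $\int_B|v_M|^2$.

\begin{proposition}\label{prop:step}
There is $c_*=c_*(\A)>0$, and for each $\rho\in(0,\frac1{16})$ there is $\Lambda_\rho$, such that the following holds. If $B$ is a good ball for $M$ with radius $r$ and weight $W$, then there is a field $M'$, equal to $M$ outside $B$ and $\Lambda_\rho$-elliptic on $B$, which has a good ball $B'\subset B$ with radius at most $\rho r$ and weight at least $c_*W$.
\end{proposition}

\begin{proof}
Let $R,t,f_i,g_i$ and $M_\rho$ be as in Theorem~\ref{thm:C}. All constants in this proof other than $\Lambda_\rho$ are independent of $\rho$, $M$ and $e$. After a translation, a dilation and a multiplication of $e$ by a number, we may assume that $B=B_L$ and $|v_M(0)|=1$. The constant $L>4R$ is fixed in Step 1.

\emph{Step 1: inserting $M_\rho$ does not destroy the surrounding field.} Let $M_1$ be $M_\rho$ on $B_R$ and $M$ elsewhere, and let $v_1=v_{M_1}$. Take $\tilde v,\tilde\sigma$ from Lemma~\ref{lem:cutoff}. Then $\tilde\sigma-M_1\tilde v$ is bounded and vanishes outside $B_{2R}\setminus B_R$, where $M_1=I$. By \eqref{eq:PS} we get $\|v_1-\tilde v\|_{M_1}\leq C_0$, with $C_0$ also independent of $L$. On $B_L\setminus B_{2R}$ we have $\frac12\leq|\tilde v|\leq\frac32$. So we can fix $L$, and then $C_1$, such that
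\begin{equation}\label{eq:twosided}
\int_{B_{L/2}\setminus B_{2R}}|v_1|^2\geq1,\qquad\int_{B_L}M_1v_1\cdot v_1\leq C_1^2 .
\end{equation}

Let $D=B_L\setminus(\overline B_R\cap\{0\leq t\leq1\})$. This open set is connected, $M_1=I$ on it, and the $f_i$ vanish outside it. Consider the family of all solutions of $q(\partial)F=0$ in $D$ with $\|F\|_{\lebe^2(D)}\leq C_1$ and $\|F\|_{\lebe^2(B_{L/2}\setminus B_{2R})}\geq1$. It contains $v_1|_D$ and is compact for locally uniform convergence. Each member is analytic and not identically zero, so it is nonzero almost everywhere. By compactness and dominated convergence,
\begin{equation}\label{eq:uniform}
\sup_F\int_{\{|F|<\varepsilon\}}\big(|f_1|^2+|f_2|^2\big)\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\end{equation}

\emph{Step 2: feeding the sheet.} By \eqref{eq:transmission} there is a pair $(f,g)=(f_i,g_i)$ such that, with $g_\rho=\rho^{-n/2}g(\cdot/\rho)$, we have $|\int(\Pi_{M_1}f)\cdot g_\rho|\geq\frac14$. Recall that $\Pi_{M_1}$ is a contraction for $\|\cdot\|_{M_1}$, and that $M_1=I$ wherever $f$ or $g_\rho$ is nonzero. By \eqref{eq:uniform} we can fix $\varepsilon>0$ such that $\tilde f=f\,\mathbf 1_{\{|v_1|\geq\varepsilon\}}$ satisfies
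\begin{equation}\label{eq:truncated}
\Big|\int(\Pi_{M_1}\tilde f)\cdot g_\rho\Big|\geq\frac18 .
\end{equation}
Define a symmetric matrix field by
\[
N=\frac{\tilde f\otimes v_1+v_1\otimes\tilde f}{|v_1|^2}-\frac{(\tilde f\cdot v_1)\,v_1\otimes v_1}{|v_1|^4}
\]
where $\tilde f\neq0$, and $N=0$ elsewhere. Then $Nv_1=\tilde f$ and $|N|\leq C_2$.

For $0<s\leq(2C_2)^{-1}$, let $M_2=M_1+sN$ and $v_2=v_{M_2}$. From \eqref{eq:vM} we get $v_2-v_1=-s\,\Pi_{M_1}(Nv_2)$. With \eqref{eq:twosided}, this gives $\|v_2-v_1\|_{M_1}\leq sC_2(C_1+\|v_2-v_1\|_{M_1})$. Hence
\[
\|v_2-v_1\|_{M_1}\leq2sC_1C_2\leq C_1,\qquad\|v_2-v_1+s\,\Pi_{M_1}\tilde f\|_{M_1}\leq2s^2C_1C_2^2 .
\]
By \eqref{eq:truncated} we can fix $s$ so small that $|\int(v_2-v_1)\cdot g_\rho|\geq s/16$. Thus for some $j\in\{1,2\}$,
\begin{equation}\label{eq:output}
\Big|\int v_j\cdot g_\rho\Big|\geq\frac s{32} .
\end{equation}
We take $M'=M_j$. Its ellipticity constant on $B_L$ is at most the larger of $2$ and that of $M_\rho$.

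\emph{Step 3: the new good ball.} Let $O=B_R\cap\{t<1\}$. On $\rho O$ we have $M'=I$. So $F(x)=\rho^{n/2}v_j(\rho x)$ solves $q(\partial)F=0$ in $O$. It satisfies $\|F\|_{\lebe^2(O)}\leq2C_1$, and $|\int_OF\cdot g|\geq s/32$ by \eqref{eq:output}. Fix a compact $O'\subset O$ with $2C_1\|g_i\|_{\lebe^2(O\setminus O')}\leq s/64$ for $i=1,2$. Then $|F(x_1)|\geq c_3$ at some $x_1\in O'$. By interior estimates, $|F-F(x_1)|\leq c_3/2$ on a ball $B_{c_4}(x_1)\subset O$.

The ball $B'=B_{\rho c_4}(\rho x_1)$ is therefore good for $M'$. Its radius is at most $\rho L$ and its weight is at least $c_4^nc_3^2$. Since $B$ has weight $L^n$, the proposition holds with $c_*=c_4^nc_3^2L^{-n}$.
\end{proof}

Let $\mathcal M_\Lambda$ be the set of $\Lambda$-elliptic fields on $\R^n$ which equal $I$ outside $\Omega$. With the $\lebe^1$ distance it is a complete metric space.

\begin{proposition}\label{prop:generic}
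For every $\gamma>0$ there is $\Lambda_0$ such that, for $\Lambda\geq\Lambda_0$, the set of $M\in\mathcal M_\Lambda$ for which $v_M$ satisfies \eqref{eq:nowhere} contains a dense $G_\delta$ set.
\end{proposition}

\begin{proof}
Choose $\rho\in(0,\frac1{16})$ with $2\rho^\gamma\leq c_*$ and let $\Lambda_0=\Lambda_\rho$. For a ball $\omega\subset\Omega$ and $J\in\mathbb N$, let
\[
\mathcal U_{\omega,J}=\Big\{M\in\mathcal M_\Lambda:\int_{B_r(x)}|v_M|^2>Jr^\gamma\ \text{ for some }B_r(x)\subset\omega\Big\}.
\]
By \eqref{eq:PS} we have $\|v_{M'}-v_M\|_{\lebe^2}\leq\Lambda\|(M'-M)v_M\|_{\lebe^2}$. So $M\mapsto v_M-e$ is continuous from $\mathcal M_\Lambda$ to $\lebe^2$, and $\mathcal U_{\omega,J}$ is open.

To see that it is dense, take $M\in\mathcal M_\Lambda$ and replace it by $I$ on a thin open slab through the center of $\omega$. Call the result $M_0$. Since $v_{M_0}-e\in\lebe^2$ and the slab has infinite measure, $v_{M_0}$ does not vanish identically on the slab. It is analytic there, so it is nonzero at some point of the slab in $\omega$. A small ball around this point is good.

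Apply Proposition~\ref{prop:step} repeatedly, starting from this ball. At each step the quotient of the weight by the $\gamma$-th power of the radius grows by a factor of at least $c_*\rho^{-\gamma}\geq2$. After finitely many steps we reach an element of $\mathcal U_{\omega,J}$ which differs from $M$ only on the slab. As the slab is arbitrarily thin, $\mathcal U_{\omega,J}$ is dense.

Baire's theorem, applied to all $J$ and all balls $\omega$ with rational center and radius, completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Part (b) follows from Proposition~\ref{prop:generic}, since $v_M$ is a local minimizer.

For part (a), normalize $\|v\|_{\lebe^2(B_1)}=1$ and let $\sigma=Mv$. Testing with $\PP\phi$ gives $\C\sigma=0$ in $B_1$ for $\C=\PP$. We will use only that $\C$ is homogeneous with $\ker\C(\xi)=E(\xi)^\perp$.

Take $\eta\in\ccinfty(B_1)$ equal to $1$ on $B_{3/4}$. Both $(I-\Pi)(\eta v)$ and $\Pi(\eta\sigma)$ solve the elliptic system $\A w=0$, $\C w=0$ in $B_{3/4}$, so they are bounded on $B_{1/2}$. This is the decomposition used in \cite[Section 5]{ILR}. Hence $v_0=\Pi(\eta v)$ and $\sigma_0=(I-\Pi)(\eta\sigma)$ satisfy
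\[
v=v_0+O(1),\qquad\sigma_0=Mv_0+O(1)\qquad\text{on }B_{1/2},
\]
with constants depending only on $\A$ and $\Lambda$.

The field $v_0$ has values in $V_1$, and $\sigma_0$ has values in $V_0^\perp$. Let $v'$ and $\sigma'$ be their components in $V'$, and let $\widetilde M$ be the compression of $M$ to $V_1$. Projecting onto $V_1$ gives $v_0=\widetilde M^{-1}\sigma'+O(1)$. Therefore, on $B_{1/2}$,
\[
|v|\leq c(1+|\sigma'|),\qquad v'=M'\sigma'+O(1),
\]
where $M'$, the compression of $\widetilde M^{-1}$ to $V'$, is $\Lambda$-elliptic. If $V'=\{0\}$, then $v$ is bounded and we are done.

In the first case of \eqref{eq:scalar}, the Fourier transform shows that $v'=T\nabla w$ for a scalar function $w$, and that $\di(T^*\sigma')=0$. In the second case $\sigma'=T\nabla w$ and $\di(T^*v')=0$. Either way $w$ solves a scalar uniformly elliptic equation $\di(A(x)\nabla w)=\di F$ in $B_{1/2}$, with $F$ bounded and $\|\nabla w\|_{\lebe^2}\leq c$. By the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, $[w]_{\CC^{0,\alpha}(B_{3/8})}\leq c$ for some $\alpha\in(0,1)$. Caccioppoli's inequality then gives $\int_{B_r(x)}|\nabla w|^2\leq cr^{n-2+2\alpha}$ for $x\in B_{1/8}$ and $r\leq\frac18$. Since $|v|\leq c(1+|\nabla w|)$, part (a) follows.\qed

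\subsection{Proof of Theorem~\ref{thm:B}}
Let $\A$ be a homogeneous operator of positive order with $\ker\A(\xi)=\ima\B(\xi)$ for $\xi\neq0$. One can take the operator $\PP$ associated with $\B^*$.

(a) The field $v=\B u$ is $\A$-free and $\B^*(Mv)=0$. The proof of Theorem~\ref{thm:A}(a) applies with $\C=\B^*$. By H\"older's inequality it gives
\begin{equation}\label{eq:morrey}
\int_{B_r(x)}|\B u|\leq Cr^{n-1+\alpha}\qquad\text{locally uniformly in }\Omega .
\end{equation}
Take $\eta\in\ccinfty(\Omega)$ equal to $1$ near $\overline\omega$, and an even $\chi\in\ccinfty(\R^n)$ equal to $1$ near $0$. Let $\B(\xi)^\dagger$ be the Moore--Penrose inverse, which is smooth and homogeneous of degree $-k$ by the constant rank condition. Define $\tilde u$ by applying the multiplier $\chi+(1-\chi)\B^\dagger\B$ to $\eta u$. Then $\B\tilde u=\B(\eta u)$.

Up to a smooth function, $D^{k-1}\tilde u=\mathcal G*\B(\eta u)$. The kernel $\mathcal G$ is smooth away from $0$ and satisfies $|\nabla^j\mathcal G(x)|\leq C|x|^{1-n-j}$ for $j=0,1$. The part of $\B(\eta u)$ supported away from $\overline\omega$ contributes a function which is smooth near $\overline\omega$. The remaining part satisfies \eqref{eq:morrey}, and summing over dyadic annuli shows that its contribution is in $\CC^{0,\alpha}$.

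(b) Apply Proposition~\ref{prop:generic} with $\gamma=n-2-2n/p>0$, and let $v=v_M$ satisfy \eqref{eq:nowhere}. The field with Fourier transform $\B(\xi)^\dagger\widehat{(v-e)}(\xi)\otimes\xi^{\otimes k}$ is in $\lebe^2$ and is a $k$-th gradient $D^ku_1$, with $\B u_1=v-e$. Since $e\in\spann\bigcup_\xi\ima\B(\xi)$, there is a polynomial $u_2$ with $\B u_2=e$. By \eqref{eq:EL}, $u=u_1+u_2$ is a local minimizer of \eqref{eq:F}.

Suppose that $\B\tilde u=v$ and $D^{k-1}\tilde u\in\lebe^p$ on a ball $\omega\subset\Omega$. Let $B_{2r}(x)\subset\omega$, and let $\eta$ be a standard cutoff between $B_r(x)$ and $B_{2r}(x)$. Let $\pi$ be the polynomial of degree at most $k-2$ such that the derivatives of $\tilde u-\pi$ of order at most $k-2$ have mean zero on $B_{2r}(x)$; for $k=1$ take $\pi=0$. The field $\B(\eta^{2k}(\tilde u-\pi))$ is in $\K$ and has compact support, so we may use it in \eqref{eq:EL}. The inequalities of Young, Poincar\'e and H\"older give
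\[
\int_{B_r(x)}|v|^2\leq C\sum_{j=0}^{k-1}r^{2(j-k)}\int_{B_{2r}(x)}|D^j(\tilde u-\pi)|^2\leq\frac C{r^2}\int_{B_{2r}(x)}|D^{k-1}\tilde u|^2\leq Cr^\gamma .
\]
This contradicts \eqref{eq:nowhere} on the ball concentric with $\omega$ and of one third its radius.\qed

\end{document}
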